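\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\hw}{\text{\normalfont hw}}
\newcommand{\ghw}{\text{\normalfont ghw}}
\newcommand{\tw}{\text{\normalfont tw}}
\newcommand{\bhw}{\beta\text{\normalfont -hw}}
\newcommand{\bghw}{\beta\text{\normalfont -ghw}}
\newcommand{\PP}{{\sf P}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\coNP}{{\sf coNP}}
\newcommand{\FPT}{\text{\normalfont FPT}}
\newcommand{\Wone}{\text{\normalfont W[1]}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Complexity of Recognizing Almost Acyclic\\ Hypergraphs and CNF Formulas}
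\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that deciding whether a hypergraph or a CNF formula has
$\beta$-hypertree width at most $k$ is $\Pi_2^p$-complete if $k$ is part of
the input, and \coNP-complete for every fixed $k\geq 3$. This answers a
question of Gottlob and Pichler that was also left open by Ordyniak,
Paulusma, and Szeider; only the value $k=2$ remains undecided. We then turn to
approximation. For hypergraphs of size $N$ it is \coNP-hard to distinguish
width at most $N^{\eps}$ from width at least $N^{1-\eps}$, and no
fixed-parameter algorithm approximates the width within $N^{1-\eps}$ unless
$\FPT=\Wone$. Even a running time that is polynomial for each fixed width does
not allow a ratio below $4/3$ unless $\PP=\NP$. As a consequence, unless
$\NP=\coNP$, no decomposition or elimination ordering that can be checked in
polynomial time captures $\beta$-hypertree width, not even up to a polynomial.

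\medskip\noindent
{\bf Keywords} acyclic hypergraph, $\beta$-hypertree width, recognition,
inapproximability.
\end{abstract}

\section{Introduction}

We consider the problem of measuring how far a hypergraph is from being
$\beta$-acyclic. The motivation comes from the {\sc Satisfiability} (SAT)
problem. Ordyniak, Paulusma, and Szeider~\cite{OPS13} solved SAT in polynomial
time for CNF formulas with $\beta$-acyclic hypergraphs, whereas the weaker
assumption of $\alpha$-acyclicity leaves SAT \NP-complete. Model counting and
several related problems are tractable under the same
restriction~\cite{BB12,BCM15,CRZ20}.

A hypergraph is $\beta$-acyclic if all its partial hypergraphs are
$\alpha$-acyclic, and the $\alpha$-acyclic hypergraphs are those of hypertree
width $\hw$ at most~1. Gottlob and Pichler~\cite{GP04} therefore defined the
\emph{$\beta$-hypertree width} of a hypergraph $H$ as
\begin{equation}\label{eq:def}
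  \bhw(H)=\max\{\,\hw(H') \mid H' \text{ is a partial hypergraph of } H\,\}.
\end{equation}
For each fixed $k$ one can test $\hw(H')\leq k$ in polynomial
time~\cite{GLS02}, but the maximum in (\ref{eq:def}) has exponentially many
terms. The complexity of evaluating it was left open in~\cite{GP04} and again
in~\cite{OPS13}, where a $\beta$-hypertree decomposition had to be modelled as
an oracle. Lanzinger~\cite{Lan23} pointed out that the question is open even
for constant $k$, and that no short witness for small width is known.
Brault-Baron, Capelli, and Mengel~\cite{BCM15} asked whether elimination
orderings, which characterize width~1, can be extended to larger widths.
Meanwhile, algorithmic work has relied on more restrictive measures that do
come with a decomposition or an ordering: point-width~\cite{CRZ20}, nest-set
width~\cite{Lan23}, and $\beta$-hyperorder width~\cite{CI24}.

Recognition for fixed $k$ is known to be \NP-complete for generalized
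hypertree width~\cite{GMS09,GLPR21} and for mim-width~\cite{BBD25,DLN25}. In
those results the hard task is to find a decomposition. In (\ref{eq:def}) each
decomposition is easy to find, and the hard task is to find the worst partial
hypergraph. A reduction must therefore control the width of \emph{every}
partial hypergraph of the instance it builds.

\paragraph{Our Results}
In Section~\ref{sec:general} we present a gadget whose $\beta$-hypertree width
expresses the value of a two-step covering problem: one player selects sets
from given groups, and the other covers the ground set with few of the selected
sets. It follows that deciding $\bhw(H)\leq k$ is $\Pi_2^p$-complete.

In Section~\ref{sec:fixed} we prove our main result: the problem is
\coNP-complete for every fixed $k\geq 3$. We represent literals by halves of a
circle. Three halves always suffice to cover whatever has been selected, which
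keeps all partial hypergraphs narrow. Two halves cover the circle exactly when
their literals are complementary, which detects an inconsistent selection. The
same construction separates width $3r+1$ from width $4r+1$ for every fixed $r$.

In Section~\ref{sec:param} we use a different gadget to show that the width
cannot be approximated within $N^{1-\eps}$, where $N$ is the size of the
hypergraph. This holds for polynomial-time algorithms and for fixed-parameter
algorithms, and the proof does not need the PCP theorem. In
Section~\ref{sec:cert} we deduce that small $\beta$-hypertree width has no
efficiently checkable witnesses unless $\NP=\coNP$. All our hardness results
also hold if hypertree width is replaced in (\ref{eq:def}) by generalized
hypertree width.

We do not settle the case $k=2$, and we do not rule out approximations of large
ratio in time that is polynomial for each fixed width. Our results concern
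recognition only; they make no claim about SAT for formulas that are promised
to have small width.

Three standard ideas enter the proofs. A path that selects one literal from
each clause appears in the hardness proofs for paths with forbidden
pairs~\cite{GMO76} and for induced paths~\cite{Bie91}. Many disjoint
connections between two vertices force them into a common bag~\cite{Bod96}.
Testing an equality by two inequalities is common in \Wone-hardness
proofs~\cite{Cygan15}.

\section{Preliminaries}\label{sec:pre}

\subsection{Formulas and Hypergraphs}

A \emph{hypergraph} $H$ consists of a finite set $V(H)$ of vertices and a set
$E(H)$ of nonempty subsets of $V(H)$, called hyperedges. Its \emph{size} is
$|H|=|V(H)|+|E(H)|$. A hypergraph $H'$ with $V(H')\subseteq V(H)$ and
$E(H')\subseteq E(H)$ is a \emph{partial hypergraph} of $H$. For a set $X$ of
vertices, $H-X$ has vertex set $V(H)\setminus X$, and its hyperedges are the
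nonempty sets $e\setminus X$ with $e\in E(H)$.

Two vertices are \emph{adjacent} if some hyperedge contains both. A set of
vertices is \emph{connected} if it is connected with respect to this relation.
The \emph{incidence graph} of $H$ is the bipartite graph that joins each
hyperedge to its vertices. If it is a forest, then $H$ is
$\alpha$-acyclic~\cite{Fagin83}.

A CNF formula is a set of clauses, and a clause is a set of literals. The
complement of a literal $\ell$ is denoted by $\ol{\ell}$. The hypergraph of a
formula has the variable sets of the clauses as its hyperedges. Reading
hyperedges as positive clauses turns a hypergraph into a formula of the same
width. Hence we state all results for hypergraphs; they apply to formulas
without change.

\subsection{Hypertree Decompositions}

Let $T$ be a rooted tree in which each node $t$ is labelled by a \emph{bag}
$\chi(t)\subseteq V(H)$ and a set $\lambda(t)\subseteq E(H)$. The triple
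$(T,\chi,\lambda)$ is a \emph{hypertree decomposition} of $H$ if:
\begin{enumerate}
\item each hyperedge is contained in a bag;
\item the nodes whose bags contain a given vertex form a subtree of $T$;
\item each bag $\chi(t)$ is contained in the union of $\lambda(t)$;
\item if a vertex of a hyperedge in $\lambda(t)$ lies in the bag of a
  descendant of $t$, then it lies in $\chi(t)$.
\end{enumerate}
If only Conditions 1--3 are required, we speak of a \emph{generalized
decomposition}. In both cases the \emph{width} is the largest value of
$|\lambda(t)|$. The smallest possible widths are denoted by $\hw(H)$ and
$\ghw(H)$. We define $\bghw(H)$ as in (\ref{eq:def}) with $\ghw$ in place of
$\hw$, so that $\bghw(H)\leq\bhw(H)$. We will prove all lower bounds for
$\bghw$ and all upper bounds for $\bhw$.

\begin{proposition}[\cite{GLS02}]\label{pro:gls}
Every $\alpha$-acyclic hypergraph has hypertree width at most~$1$. Deciding
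whether $\hw(H)\leq k$ is in \NP, and it is in \PP\ for each fixed $k$.
\end{proposition}

The next two facts are familiar from tree decompositions (see~\cite{Bod98}) and
use only Conditions 1 and 2.

\begin{proposition}\label{pro:td}
Let $(T,\chi,\lambda)$ be a generalized decomposition of $H$.
\begin{enumerate}
\item[\normalfont (i)] If $tt'$ is an edge of $T$ and a connected set meets a
  bag in each component of $T-tt'$, then it meets $\chi(t)\cap\chi(t')$.
\item[\normalfont (ii)] If any two vertices of a set $Z$ with $|Z|\geq 2$ lie
  in a common bag, then some bag contains $Z$.
\end{enumerate}
\end{proposition}

We derive one tool for upper bounds and one for lower bounds.

\begin{lemma}\label{lem:remove}
Let $X$ be the union of a set $\Lambda$ of hyperedges of $H$. If the incidence
graph of $H-X$ is a forest, then $\hw(H)\leq|\Lambda|+1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{pro:gls}, $H-X$ has a hypertree decomposition of width at
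most~1. Replace each hyperedge $e\setminus X$ that occurs in a label by a
corresponding hyperedge $e$ of $H$. Then add $\Lambda$ to every set
$\lambda(t)$ and $X$ to every bag. The vertices of $X$ lie in all bags, and for
the other vertices nothing has changed. Hence Conditions 1--4 hold for $H$.
\end{proof}

\begin{lemma}\label{lem:force}
Let $Z\subseteq V(H)$ with $|Z|\geq 2$. Suppose that for any two vertices
$u,v\in Z$ there are connected sets $I_1,\dots,I_M$ such that both $u$ and $v$
are adjacent to a vertex of each $I_j$, and no hyperedge meets two of these
sets. Then every generalized decomposition of $H$ of width less than $M$ has a
bag that contains $Z$.
\end{lemma}
\begin{proof}
Otherwise Proposition~\ref{pro:td}(ii) gives $u,v\in Z$ that share no bag. Some
edge $tt'$ of the tree separates the bags containing $u$ from those containing
$v$. Each $I_j$ meets bags of both kinds, so it meets $\chi(t)$ by
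Proposition~\ref{pro:td}(i). By Condition~3, each $I_j$ then meets a hyperedge
of $\lambda(t)$. These $M$ hyperedges are distinct, a contradiction.
\end{proof}

\section{Computing the $\beta$-Hypertree Width}\label{sec:general}

In Section~\ref{s-gadget} we construct a hypergraph from a covering problem and
determine its width. In Section~\ref{s-pi2} we use it to classify the following
problem.
\begin{quote}
\textsc{$\beta$-Hypertree Width}

\emph{Instance:} A hypergraph $H$ and an integer $k$.

\emph{Question:} Is $\bhw(H)\leq k$?
\end{quote}

\subsection{The Gadget and its Properties}\label{s-gadget}

Let $U$ be a nonempty finite set. A \emph{group} is a nonempty family of
subsets of $U$. A \emph{transversal} of the groups $\GGG_1,\dots,\GGG_m$ is a
family $\{S_1,\dots,S_m\}$ with $S_j\in\GGG_j$ for all $j$. We call
$\SSS=(U;\GGG_1,\dots,\GGG_m)$ a \emph{choice system} if every transversal
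covers $U$.

For a family $\AAA$ of sets, let $\rho(\AAA)$ be the least number of members of
$\AAA$ that have the same union as $\AAA$. We put
\[
\gamma(\SSS)=\max\{\,\rho(\AAA)\mid \AAA \text{ is a transversal}\,\},\qquad
\nu(\SSS)=\max\{\,\rho(\AAA)\mid \AAA\subseteq\GGG_1\cup\dots\cup\GGG_m\,\}.
\]

A \emph{track} for a sequence $\GGG_1,\dots,\GGG_m$ of groups consists of new
\emph{track vertices} $p_0,\dots,p_m$ and the hyperedges
\[
\{p_{j-1},p_j\}\cup S \qquad (1\leq j\leq m,\ S\in\GGG_j).
\]
We say that such a hyperedge is at \emph{position} $j$ and \emph{carries} $S$.
The vertices $p_1,\dots,p_{m-1}$ are the \emph{inner} vertices of the track. A
track is \emph{complete} in a partial hypergraph $H'$ if $H'$ has at least one
of its hyperedges at every position.

Given a choice system $\SSS$ and an integer $q\geq 2$, we define the hypergraph
$H(\SSS,q)$. It contains the vertices of $U$ and $q$ new vertices
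$t_1,\dots,t_q$, called \emph{terminals}. For each pair $a<b$ we add $q+m$
tracks for the sequence
\[
\{\emptyset\},\ \GGG_1,\ \dots,\ \GGG_m,\ \{\emptyset\},
\]
and we identify the first vertex of each of them with $t_a$ and the last with
$t_b$. All tracks use the same set $U$. Note that a hyperedge containing a
terminal contains no other terminal and no vertex of $U$.

\begin{lemma}\label{lem:gadget}
Let $H=H(\SSS,q)$, $\gamma=\gamma(\SSS)$, and $\nu=\nu(\SSS)$. Then
\[
q+\gamma\ \leq\ \bghw(H)\ \leq\ \bhw(H)\ \leq\ \max\{q+\gamma,\ \nu+1\}.
\]
\end{lemma}
\begin{proof}
We start with the lower bound. Choose $S_j\in\GGG_j$ for all $j$ so that
$\rho(\{S_1,\dots,S_m\})=\gamma$. Let $H'$ keep, on every track, the first and
the last hyperedge and, for each $j$, the hyperedge that carries $S_j$ at the
position of $\GGG_j$.

In $H'$ the inner vertices of a track form a connected set. Each vertex of $U$
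is adjacent to a vertex of this set, and so are the two terminals of the track.
No hyperedge contains inner vertices of two tracks. Hence
Lemma~\ref{lem:force} applies to $Z=U\cup\{t_1,\dots,t_q\}$ with $M=q+m$.

Suppose that $H'$ has a generalized decomposition of width less than
$q+\gamma$. As $\gamma\leq m$, some bag contains $Z$. Covering this bag takes
$q$ hyperedges for the terminals and at least $\gamma$ further hyperedges for
$U$, a contradiction.

For the upper bound, let $H'$ be any partial hypergraph of $H$. Let $B$ be the
graph formed by the pairs $\{p_{j-1},p_j\}$ of all tracks. It consists of
internally disjoint paths between distinct terminals, so each of its cycles
contains two terminals and a whole track.

First suppose that some track is complete in $H'$. Its hyperedges carry a
transversal, so at most $\gamma$ of them cover $U$. Let $\Lambda$ consist of
these hyperedges and, for each of $t_1,\dots,t_{q-1}$ that lies in a hyperedge
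of $H'$, one such hyperedge. Let $X$ be the union of $\Lambda$. The hyperedges
of $H'-X$ are singletons or edges of the forest $B-\{t_1,\dots,t_{q-1}\}$. By
Lemma~\ref{lem:remove}, $\hw(H')\leq\gamma+(q-1)+1$.

Now suppose that no track is complete in $H'$. Choose at most $\nu$ hyperedges
of $H'$ whose union $X$ contains every set carried by a hyperedge of $H'$. The
hyperedges of $H'-X$ are singletons or edges of $B$, and they include no whole
track. So the incidence graph of $H'-X$ is a forest, and
Lemma~\ref{lem:remove} gives $\hw(H')\leq\nu+1$.
\end{proof}

\subsection{The Reduction}\label{s-pi2}

\begin{theorem}\label{the:pi2}
\textsc{$\beta$-Hypertree Width} is $\Pi_2^p$-complete.
\end{theorem}
\begin{proof}
Membership follows from (\ref{eq:def}) and Proposition~\ref{pro:gls}. For
hardness we reduce from the $\Pi_2^p$-complete problem of evaluating a sentence
$\forall\mathbf{x}\,\exists\mathbf{y}\,F$, where $F$ is a CNF
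formula~\cite{Sto76,Wra76}. We may assume that every clause contains an
existential variable, because a clause $C$ can be replaced by $C\cup\{y\}$ and
$C\cup\{\ol{y}\}$ for a new existential variable $y$. Let $n$ be the total
number of variables.

Let $U$ consist of the variables and the clauses. For a literal $\ell$, let
$S(\ell)$ consist of the variable of $\ell$ and the clauses that contain
$\ell$. Each universal variable $x$ gives the group $\{S(x),S(\ol{x})\}$. Each
existential variable $y$ gives the two groups $\{S(y)\}$ and $\{S(\ol{y})\}$.
Every transversal covers $U$, so we have defined a choice system $\SSS$.

Transversals correspond to assignments of the universal variables. A cover of
$U$ needs a set for each variable. Hence a transversal contains a cover by at
most $n$ sets if and only if its assignment extends to a satisfying assignment
of $F$. So the sentence is true if and only if $\gamma(\SSS)\leq n$.

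Put $q=|U|+1$. As $\nu(\SSS)\leq|U|$, Lemma~\ref{lem:gadget} yields
$\bhw(H(\SSS,q))=q+\gamma(\SSS)$. The hypergraph can be built in polynomial
time, and we set $k=q+n$.
\end{proof}

\section{Recognizing Hypergraphs of Fixed Width}\label{sec:fixed}

To obtain hardness for a fixed $k$ we need a choice system in which $\nu$ is
bounded by a constant, and yet $\gamma$ is hard to compute. We describe it in
Section~\ref{s-arcs}, where it settles all $k\geq 4$. The value $k=3$ needs a
more economical arrangement of tracks, which we give in Section~\ref{s-three}.

\subsection{Literals as Arcs}\label{s-arcs}

We reduce from SAT. Throughout this section, $F$ is a CNF formula with
variables $x_0,\dots,x_{n-1}$ that does not contain the empty clause. We assume
that $F$ contains the unit clauses $\{x_0\}$, $\{\ol{x_1}\}$, and $\{x_2\}$.
This can be arranged by adding three new variables.

Let $U=\{0,\dots,2n-1\}$, viewed as a circle. To each literal we assign an
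\emph{arc}:
\[
A(x_i)=\{i,\dots,i+n-1\},\qquad A(\ol{x_i})=U\setminus A(x_i).
\]
Every arc consists of $n$ consecutive points of the circle. The arcs
$D_1=A(x_0)$, $D_2=A(\ol{x_1})$, and $D_3=A(x_2)$ of the three unit clauses are
called \emph{basic}.

\begin{lemma}\label{lem:arcs}
The arcs have the following properties.
\begin{enumerate}
\item[\normalfont (i)] $A(\ell)\cup A(\ell')=U$ if and only if
  $\ell'=\ol{\ell}$.
\item[\normalfont (ii)] For every family $\AAA$ of arcs and every $A\in\AAA$
  there are $A',A''\in\AAA$ such that $A\cup A'\cup A''$ is the union of
  $\AAA$.
\item[\normalfont (iii)] $D_1\cup D_2=U\setminus\{n\}$ and
  $D_1\cup D_2\cup D_3=U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two sets of size $n$ cover $U$ exactly when they are complementary, and
distinct literals have distinct arcs. This proves (i). For (ii), observe that
$U\setminus A$ is an interval of $n$ points. Every arc meets it in an initial
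or a final segment, which may be empty. Let $A'$ give the longest initial
segment and $A''$ the longest final segment. For (iii), we have
$D_1=\{0,\dots,n-1\}$, $D_2=\{n+1,\dots,2n-1,0\}$, and $D_3=\{2,\dots,n+1\}$.
\end{proof}

The \emph{clause group} of a clause $C$ is $\{A(\ell)\mid\ell\in C\}$. Let
$\SSS(F)$ consist of $U$ and the clause groups of $F$. Every transversal
contains the basic arcs, so $\SSS(F)$ is a choice system.

\begin{lemma}\label{lem:system}
We have $\nu(\SSS(F))\leq 3$. Moreover, $\gamma(\SSS(F))=3$ if $F$ is
satisfiable, and $\gamma(\SSS(F))=2$ otherwise.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lem:arcs}(ii). The formula is
satisfiable if and only if we can select a literal from each clause without
selecting two complementary literals. By Lemma~\ref{lem:arcs}(i), this means
that some transversal has no two members that cover $U$. No single arc covers
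$U$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:four}
Let $k\geq 4$. If $F$ is satisfiable, then $\bghw(H(\SSS(F),k-2))\geq k+1$.
Otherwise $\bhw(H(\SSS(F),k-2))\leq k$.
\end{lemma}
\begin{proof}
Combine Lemma~\ref{lem:system} with Lemma~\ref{lem:gadget} for $q=k-2$.
\end{proof}

\subsection{The Gadget for Width Three}\label{s-three}

Let $\GGG_1,\dots,\GGG_s$ consist of the clause groups of $F$ and the
\emph{variable groups} $\{A(x),A(\ol{x})\}$ for all variables $x$. We build a
hypergraph $H_3(F)$ from three tracks over $U$. For $i=1,2,3$, track $i$ is a
track for the sequence
\[
\{D_i\},\ \
\underbrace{\{D_1\},\{D_2\},\{D_3\}}_{\text{first block}},\ \
\GGG_1,\dots,\GGG_s,\ \
\{D_1\},\{\emptyset\},\{D_2\},\ \
\underbrace{\{D_1\},\{D_2\},\{D_3\}}_{\text{last block}},\ \
\{D_i\}.
\]
Let $h=s+6$ be the position of the group $\{\emptyset\}$. The vertices of track
$i$ are $p^i_0,\dots,p^i_{h+5}$. The three hyperedges at positions $2,3,4$ of a
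track form a \emph{block}, and so do those at positions $h+2,h+3,h+4$. We
finish the construction by adding the hyperedges
\[
\sigma=\{p^1_0,p^2_0,p^3_0\}\qquad\text{and}\qquad
\tau=\{p^1_{h+5},p^2_{h+5},p^3_{h+5}\}.
\]

The hyperedges $\sigma$, $\tau$, and $\pi_i=\{p^i_{h-1},p^i_h\}$ for $i=1,2,3$
are called \emph{plain}. All others carry an arc and are called \emph{arc
hyperedges}. Each vertex of a plain hyperedge lies in exactly one other
hyperedge, which we call a \emph{flank} of the plain hyperedge. The three
flanks of $\sigma$ carry $D_1,D_2,D_3$, and so do those of $\tau$. The two
flanks of $\pi_i$ carry $D_1$ and $D_2$.

\begin{lemma}\label{lem:three-sat}
If $F$ is satisfiable, then $\bghw(H_3(F))\geq 4$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Let $H'$ keep the plain hyperedges and, at every
other position of every track, one hyperedge that carries the arc of a true
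literal. By Lemma~\ref{lem:arcs}(i), no two hyperedges of $H'$ cover $U$.
Suppose that $H'$ has a generalized decomposition $(T,\chi,\lambda)$ of width
at most~3.

The six sets $\{p^i_2,p^i_3\}$ and $\{p^i_{h+2},p^i_{h+3}\}$ are connected, and
no hyperedge meets two of them. Every vertex of $U$ is adjacent to a vertex of
each set, because each block covers $U$. By Lemma~\ref{lem:force}, the nodes
whose bags contain $U$ form a nonempty subtree $T_U$. For every node $z$ of
$T_U$, the set $\lambda(z)$ must consist of three arc hyperedges.

Put $L^i=\{p^i_0,\dots,p^i_4\}$ and $R^i=\{p^i_{h+1},\dots,p^i_{h+5}\}$.

\medskip\noindent
\emph{Claim 1.} There are nodes $a$ and $b$ of $T_U$ such that $\chi(a)$ meets
every $L^i$ and $\chi(b)$ meets every $R^i$.

\medskip\noindent
Let $a_0$ be a node whose bag contains $\sigma$, and let $a$ be the node of
$T_U$ that is closest to $a_0$. If $a=a_0$, then $p^i_0\in\chi(a)$ for all $i$.
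Otherwise let $c$ be the neighbor of $a$ on the path to $a_0$. Some $u\in U$ is
not in $\chi(c)$. As $u\in\chi(a)$, no bag in the component of $T-ac$ that
contains $c$ includes $u$. The first block of track $i$ has a hyperedge that
contains $u$, and this hyperedge lies in a bag of the other component. So the
connected set $L^i$ meets bags in both components, and it meets $\chi(a)$ by
Proposition~\ref{pro:td}(i). The node $b$ is obtained from $\tau$ in the same
way. This proves Claim~1.

\medskip
Let $a=z_0,\dots,z_d=b$ be the path from $a$ to $b$; it lies in $T_U$. The
track vertices of each track form a connected set that meets $\chi(a)$ and
$\chi(b)$. Hence this set meets every bag on the path, and also every
intersection $\chi(z_{g-1})\cap\chi(z_g)$.

An arc hyperedge contains vertices of only one track. Therefore $\lambda(z_g)$
has exactly one hyperedge on each track. Let $j_g$ be the position of the one
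on track~1. These hyperedges share a track vertex for consecutive values of
$g$, so $|j_g-j_{g-1}|\leq 1$. By Claim~1 we have $j_0\leq 5<h<j_d$.
Consequently $j_g=h$ for some $g$. But the hyperedge at position $h$ is plain,
a contradiction.
\end{proof}

For the converse we first treat the partial hypergraphs in which the tracks do
not close a cycle. This part does not depend on the satisfiability of $F$.

\begin{lemma}\label{lem:three-open}
If at most one track is complete in a partial hypergraph $H'$ of $H_3(F)$, then
$\hw(H')\leq 3$.
\end{lemma}
\begin{proof}
The plain hyperedges are pairwise disjoint, so we may assume that $H'$ has an
arc hyperedge. We partition the arc hyperedges of $H'$ into \emph{steps}:
\begin{itemize}
\item for each plain hyperedge of $H'$, those of its flanks that belong to $H'$
  form a step, if there are any;
\item each block that belongs to $H'$ entirely forms a step;
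\item each remaining arc hyperedge of $H'$ is a step by itself.
\end{itemize}
The steps that arise from $\sigma$ and $\tau$ are called \emph{end steps}. No
other step involves more than one track. A step of size three carries all basic
arcs, and a step of size two carries two different basic arcs.

\medskip\noindent
\emph{Claim 1.} The steps can be arranged as the nodes of a rooted tree $T$
such that the steps containing a given track vertex form a subtree, and one of
the following holds:
\begin{enumerate}
\item[(a)] the root has size three;
\item[(b)] $T$ is a path that starts at the root, and all ancestors of end
  steps carry only basic arcs.
\end{enumerate}

\noindent
For each track, list the steps that have a hyperedge on it in the order of
positions, breaking ties arbitrarily. Join two consecutive steps of a list if
they share a track vertex. The steps containing a given track vertex are
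consecutive in a list, so they form a path.

A cycle in the resulting graph would run from one end step to the other along
the whole lists of two tracks. Both tracks would have a hyperedge at every
position other than $h$. They would also have one at position $h$, since the
flanks of $\pi_i$ share no track vertex and are in the same step only if
$\pi_i$ belongs to $H'$. This contradicts our assumption, so the graph is a
forest.

If some step has size three, extend the forest to a tree and choose that step
as the root. This gives (a). Otherwise every step has degree at most two, so
all components are paths. Moreover, every block misses a hyperedge, so the
component of an end step does not reach beyond the adjacent blocks and carries
only basic arcs. Concatenating the paths, with the components of the end steps
first, gives (b). This proves Claim~1.

\medskip
For a step $t$, let $W(t)$ be the union of the arcs carried by $t$ and its
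ancestors. Let $\chi(t)$ consist of $W(t)$ and the track vertices of $t$. In
case (a) every bag contains $U$. In case (b) the sets $W(t)$ grow along the
path $T$. Together with Claim~1, this shows that Condition~2 holds.

We let $\lambda(t)$ consist of the hyperedges of $t$ and at most $3-|t|$
hyperedges of its ancestors, chosen so that $W(t)$ is covered. This is possible
in every case:
\begin{itemize}
\item If $|t|=3$, then $t$ covers $U$.
\item If $|t|=1$, then we apply Lemma~\ref{lem:arcs}(ii).
\item If $t$ consists of the two flanks of some $\pi_i$, then it misses only
  the point $n$ of $U$, and one further hyperedge suffices.
\item Let $t$ be an end step of size two. If an ancestor carries the third
  basic arc, then we add a hyperedge carrying it. Otherwise we are in case (b),
  and $W(t)$ is the union of the two arcs carried by $t$.
\end{itemize}

Finally, for each plain hyperedge $e$ of $H'$ we add a leaf with bag $e$ and
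label $\{e\}$. We attach it to the step formed by the flanks of $e$, or to any
step if $H'$ has no such flank. Conditions 1--3 now hold. Every hyperedge in a
set $\lambda(t)$ is contained in the bag of $t$ or of an ancestor of $t$. Hence
Condition~4 follows from Condition~2.
\end{proof}

\begin{lemma}\label{lem:three-unsat}
If $F$ is unsatisfiable, then $\bhw(H_3(F))\leq 3$.
\end{lemma}
\begin{proof}
Let $H'$ be a partial hypergraph. By Lemma~\ref{lem:three-open} we may assume
that two tracks are complete in $H'$. The first of them selects a literal from
every clause. As $F$ is unsatisfiable, there is a variable $x$ such that $H'$
has hyperedges on this track carrying $A(x)$ and $A(\ol{x})$. The second track
has a hyperedge that carries one of these two arcs, because of the variable
group of $x$.

Hence $H'$ has two hyperedges on different tracks whose union $X$ contains $U$.
Removing $X$ deletes $U$ and interrupts two of the three tracks. So the
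incidence graph of $H'-X$ is a forest, and Lemma~\ref{lem:remove} gives
$\hw(H')\leq 3$.
\end{proof}

\subsection{The Reduction}

\begin{theorem}\label{the:fixed}
For every fixed $k\geq 3$, deciding whether a hypergraph has $\beta$-hypertree
width at most $k$ is \coNP-complete.
\end{theorem}
\begin{proof}
A partial hypergraph of hypertree width larger than $k$ certifies a negative
answer, and it can be checked in polynomial time by Proposition~\ref{pro:gls}.
The hypergraphs $H_3(F)$ and $H(\SSS(F),k-2)$ can be built from $F$ in
polynomial time. By Lemmas~\ref{lem:three-sat} and~\ref{lem:three-unsat} for
$k=3$, and by Lemma~\ref{lem:four} for $k\geq 4$, the width is at most $k$ if
and only if $F$ is unsatisfiable.
\end{proof}

The gap between the two cases can be made proportional to the width.

\begin{theorem}\label{the:gap}
For every fixed $r\geq 1$, it is \coNP-hard to distinguish hypergraphs $H$ with
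$\bhw(H)\leq 3r+1$ from those with $\bhw(H)\geq 4r+1$.
\end{theorem}
\begin{proof}
Let $\SSS$ consist of $r$ copies of $\SSS(F)$ on disjoint ground sets. Both
$\gamma$ and $\nu$ are additive under this operation. By
Lemma~\ref{lem:system}, $\nu(\SSS)\leq 3r$, and $\gamma(\SSS)$ equals $3r$ if
$F$ is satisfiable and $2r$ otherwise. Apply Lemma~\ref{lem:gadget} with
$q=r+1$.
\end{proof}

Consider an algorithm that runs in polynomial time on every class of bounded
$\beta$-hypertree width and returns a number between $\bhw(H)$ and
$(4/3-\eps)\bhw(H)+c$, for constants $\eps>0$ and $c$. Run with a suitable
polynomial time limit, it would solve the problem of Theorem~\ref{the:gap} for
large $r$. So no such algorithm exists unless $\PP=\NP$.

\section{Parameterized Complexity of Approximation}\label{sec:param}

We now allow the small width to grow with the parameter, and obtain a much
larger gap. We refer to~\cite{Cygan15} for parameterized complexity and for
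treewidth, which we denote by $\tw$. We reduce from the following problem,
which is \NP-complete and \Wone-complete~\cite{Pie03}.
\begin{quote}
\textsc{Partitioned Clique}

\emph{Instance:} A graph $G$ with a partition of $V(G)$ into independent sets
$V_1,\dots,V_\ell$.

\emph{Parameter:} The integer $\ell$.

\emph{Question:} Does $G$ have a clique of size $\ell$?
\end{quote}
We write $V_i=\{v^i_1,v^i_2,\dots\}$. We may assume that $\ell\geq 2$ and that
every two classes are joined by an edge. Let $E_1,\dots,E_s$ be the sets of
edges between the $s=\binom{\ell}{2}$ pairs of classes.

\subsection{The Gadget and its Properties}

Let $B$ be any graph. We construct a hypergraph $H(G,B)$ whose vertices include
those of $B$. For each edge $f$ of $B$ we introduce vertices
$p^f_0,\dots,p^f_s$, where $p^f_0$ and $p^f_s$ are the two ends of $f$ and the
others are new. We also introduce a vertex $w^f_o$ for each edge $o$ of $G$.
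Put
\[
W(i,a)=\{\,w^f_o\mid f\in E(B),\ o \text{ has an end } v^i_{a'} \text{ with } a'<a\,\}.
\]
For each $f\in E(B)$, each $1\leq g\leq s$, and each edge
$o=v^i_av^j_b\in E_g$, the hypergraph has two hyperedges:
\begin{itemize}
\item the \emph{selector} $\{p^f_{g-1},w^f_o\}\cup W(i,a)\cup W(j,b)$;
\item the \emph{connector} $\{w^f_o,p^f_g\}$.
\end{itemize}
Thus a route along $f$ has to choose an edge from each $E_g$. The selector of
such a choice covers the vertices $w$ of all choices with a smaller index in
one of its two classes, and it does so on all edges of $B$ at once.

\begin{lemma}\label{lem:clique}
If $G$ has a clique of size $\ell$, then $\bghw(H(G,B))\geq(\tw(B)+1)/2$.
Otherwise $\bhw(H(G,B))\leq\ell+1$.
\end{lemma}
\begin{proof}
First suppose that $K$ is a clique of size $\ell$. Let $H'$ keep the selectors
and connectors for the edges of $K$. Let $Y$ consist of the vertices of $B$,
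all vertices $p^f_g$, and the vertices $w^f_o$ for which $o$ is an edge of $K$.
Since $K$ has only one vertex in each class, the sets $W(i,a)$ used in $H'$ are
disjoint from $Y$. So each hyperedge of $H'$ has exactly two vertices in $Y$,
and these pairs form a subdivision of $B$.

Restricting the bags of a generalized decomposition of $H'$ to $Y$ gives a tree
decomposition of this subdivision, apart from isolated vertices. Hence some bag
contains at least $\tw(B)+1$ vertices of $Y$. (We only use graphs $B$ with at
least one edge.) Covering them takes at least $(\tw(B)+1)/2$ hyperedges.

Now suppose that $G$ has no clique of size $\ell$, and let $H'$ be any partial
hypergraph. Consider the edges of $G$ that have a selector in $H'$. For each
class $V_i$ that contains an end of such an edge, let $a_i$ be the largest
index of such an end, and pick a selector of $H'$ that attains it. Let $X$ be
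the union of these at most $\ell$ selectors. Then $X$ contains every set
$W(i,a)$ that is used by a selector of $H'$.

Consequently, the hyperedges of $H'-X$ are singletons or pairs of the form
$\{p^f_{g-1},w^f_o\}$ or $\{w^f_o,p^f_g\}$. Suppose that $w^f_o$ lies in two
such pairs, where $o=v^i_av^j_b$. Its selector belongs to $H'$, so $a\leq a_i$
and $b\leq a_j$. Also $w^f_o\notin X$, so $a\geq a_i$ and $b\geq a_j$. Hence
$o=v^i_{a_i}v^j_{a_j}$.

In particular, for fixed $f$ and $g$ there is at most one path of length two
from $p^f_{g-1}$ to $p^f_g$ through a vertex $w^f_o$. A cycle among the pairs
would therefore have to pass through $p^f_0,\dots,p^f_s$ for some $f$. Then
$v^i_{a_i}v^j_{a_j}$ would be an edge of $G$ for all $i<j$, contrary to our
assumption. So the incidence graph of $H'-X$ is a forest, and
Lemma~\ref{lem:remove} gives $\hw(H')\leq\ell+1$.
\end{proof}

\subsection{The Reduction}

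For $B$ we take an expander. The next statement combines the explicit
construction of Gabber and Galil with the fact that expanders have linear
treewidth.

\begin{proposition}[\cite{GG81,GM09}]\label{pro:exp}
There is a constant $c>0$ such that for every $q\geq 2$ one can construct, in
time polynomial in $q$, a graph with at least $q$ and at most $4q$ vertices,
maximum degree at most~$8$, and treewidth at least $cq$.
\end{proposition}

\begin{theorem}\label{the:approx}
Let $0<\eps<1/2$.
\begin{enumerate}
\item[\normalfont (i)] It is \coNP-hard to distinguish hypergraphs $H$ with
  $\bhw(H)\leq|H|^{\eps}$ from those with $\bhw(H)>|H|^{1-\eps}$.
\item[\normalfont (ii)] Let $\varphi$ be a computable function with positive
  integer values. Unless $\FPT=\Wone$, no fixed-parameter algorithm with input
  $(H,k)$ and parameter $k$ distinguishes $\bhw(H)\leq k$ from
  $\bhw(H)>\varphi(k)\,|H|^{1-\eps}$.
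\end{enumerate}
\end{theorem}
\begin{proof}
Given $G$, put $m=|E(G)|$ and $k=\ell+1$. Note that $s\leq m$ and $k\leq 3m$.
For (i) we take $\varphi$ to be the constant~1. Fix a constant
$c'>\max\{3,136/c\}$ and let
\[
q=\bigl\lceil (c'\,\varphi(k)\,m)^{1/\eps}\bigr\rceil ,
\]
where we may assume that $1/\eps$ is an integer. Let $B$ be the graph from
Proposition~\ref{pro:exp}, and let $H=H(G,B)$. The graph $B$ has at most $16q$
edges, and each of them contributes at most $4m$ vertices and hyperedges. Hence
$q\leq|H|\leq 68qm$.

If $G$ has no clique of size $\ell$, then Lemma~\ref{lem:clique} gives
$\bhw(H)\leq k\leq 3m\leq q^{\eps}\leq|H|^{\eps}$. If $G$ has such a clique,
then
\[
\varphi(k)\,|H|^{1-\eps}\ \leq\ 68\,\varphi(k)\,m\,q^{1-\eps}\ \leq\ 68q/c'
\ <\ cq/2\ \leq\ \bhw(H).
\]
The construction takes polynomial time for (i), and it is a parameterized
reduction for (ii).
\end{proof}

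The exponent cannot be improved, because $\bhw(H)\leq|H|$ always holds.

\section{Witnesses for Small Width}\label{sec:cert}

Most width measures are defined as the least width of a decomposition or an
ordering. If such an object has polynomial size and its width can be checked in
polynomial time, then the hypergraphs of small width form a language in \NP.
Our reductions limit how closely any measure of this kind can follow
$\beta$-hypertree width.

\begin{corollary}\label{cor:cert}
Let $w$ be an integer-valued hypergraph invariant with $w\geq\bhw$, and let
$\eps>0$ and $c\geq 1$ be constants. Each of the following implies
$\NP=\coNP$.
\begin{enumerate}
\item[\normalfont (i)] For some $k\geq 3$, the hypergraphs with
  $\bhw(H)\leq k$ form a language in \NP.
\item[\normalfont (ii)] For each fixed $k$, deciding $w(H)\leq k$ is in \NP,
  and $w\leq(4/3-\eps)\bhw+c$.
\item[\normalfont (iii)] Deciding $w(H)\leq k$ is in \NP\ when $k$ is part of
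  the input, and $w\leq c\cdot\bhw^{\,c}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (i) follows from Theorem~\ref{the:fixed}. For (ii), choose $r$ with
$(4/3-\eps)(3r+1)+c<4r+1$. Then the test $w(H)\leq 4r$ accepts the instances of
small width in Theorem~\ref{the:gap} and rejects the others. For (iii), apply
Theorem~\ref{the:approx}(i) with $\delta=1/(2c+2)$ in place of $\eps$. If
$|H|>c^2$, then $c\,|H|^{c\delta}<|H|^{1-\delta}$, so the test
$w(H)\leq c\,|H|^{c\delta}$ separates the two cases. Smaller instances are
decided directly. In each case a \coNP-hard problem lies in \NP.
\end{proof}

In particular, the elimination orderings that characterize $\beta$-acyclicity
have no efficiently checkable analogue for any width $k\geq 3$, unless
$\NP=\coNP$. This answers the question from~\cite{BCM15} in the negative as far
as exact characterizations are concerned.

\section{Conclusion}

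We have classified the complexity of $\beta$-hypertree width. It is
$\Pi_2^p$-complete in general, \coNP-complete for every fixed bound $k\geq 3$,
and as hard to approximate as its size permits, even for fixed-parameter
algorithms. Ordyniak, Paulusma, and Szeider call a class of formulas strictly
tractable only if membership can be tested in polynomial time~\cite{OPS13}.
Unless $\PP=\NP$, the formulas of $\beta$-hypertree width at most $k$ therefore
do not form a strictly tractable class for any $k\geq 3$, whatever the
complexity of SAT for them may be.

Two questions remain. The first is whether width at most~2 can be recognized in
polynomial time. Our reductions use two hyperedges to cover the circle and a
third to move along a track, so they do not reach this case. The second is
whether, for some function $f$ and each fixed $k$, width at most $k$ can be
distinguished from width larger than $f(k)$ in polynomial time.
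Theorem~\ref{the:gap} bounds such a function from below, and
Theorem~\ref{the:approx} shows that the degree of the polynomial would have to
depend on $k$.

\begin{thebibliography}{99}
\small

\bibitem{BBD25}
B.~Bergougnoux, \'E.~Bonnet, and J.~Duron.
Mim-width is paraNP-complete.
In \emph{Proc.\ ICALP 2025}. arXiv:2501.05638.

\bibitem{Bie91}
D.~Bienstock.
On the complexity of testing for odd holes and induced odd paths.
\emph{Discrete Math.}, 90:85--92, 1991.

\bibitem{Bod96}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J.\ Comput.}, 25:1305--1317, 1996.

\bibitem{Bod98}
H.~L. Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
\emph{Theoret.\ Comput.\ Sci.}, 209:1--45, 1998.

\bibitem{BB12}
J.~Brault-Baron.
A negative conjunctive query is easy if and only if it is beta-acyclic.
In \emph{Proc.\ CSL 2012}, pages 137--151.

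\bibitem{BCM15}
J.~Brault-Baron, F.~Capelli, and S.~Mengel.
Understanding model counting for $\beta$-acyclic CNF-formulas.
In \emph{Proc.\ STACS 2015}, pages 143--156.

\bibitem{CI24}
F.~Capelli and O.~Irwin.
Direct access for conjunctive queries with negations.
In \emph{Proc.\ ICDT 2024}. arXiv:2310.15800.

\bibitem{CRZ20}
C.~Carbonnel, M.~Romero, and S.~\v{Z}ivn\'y.
Point-width and Max-CSPs.
\emph{ACM Trans.\ Algorithms}, 16(4), 2020.

\bibitem{Cygan15}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DLN25}
M.~Dupr\'e la Tour, M.~Lafond, and N.~Ndiaye.
On the hardness of recognizing graphs of small mim-width and its variants.
arXiv:2512.06186, 2025.

\bibitem{Fagin83}
R.~Fagin.
Degrees of acyclicity for hypergraphs and relational database schemes.
\emph{J.\ ACM}, 30:514--550, 1983.

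\bibitem{GG81}
O.~Gabber and Z.~Galil.
Explicit constructions of linear-sized superconcentrators.
\emph{J.\ Comput.\ System Sci.}, 22:407--420, 1981.

\bibitem{GMO76}
H.~N. Gabow, S.~N. Maheshwari, and L.~J. Osterweil.
On two problems in the generation of program test paths.
\emph{IEEE Trans.\ Software Eng.}, 2:227--231, 1976.

\bibitem{GLPR21}
G.~Gottlob, M.~Lanzinger, R.~Pichler, and I.~Razgon.
Complexity analysis of generalized and fractional hypertree decompositions.
\emph{J.\ ACM}, 68(5), 2021.

\bibitem{GLS02}
G.~Gottlob, N.~Leone, and F.~Scarcello.
Hypertree decompositions and tractable queries.
\emph{J.\ Comput.\ System Sci.}, 64:579--627, 2002.

\bibitem{GMS09}
G.~Gottlob, Z.~Mikl\'os, and T.~Schwentick.
Generalized hypertree decompositions: NP-hardness and tractable variants.
\emph{J.\ ACM}, 56(6), 2009.

\bibitem{GP04}
G.~Gottlob and R.~Pichler.
Hypergraphs in model checking: acyclicity and hypertree-width versus
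clique-width.
\emph{SIAM J.\ Comput.}, 33:351--378, 2004.

\bibitem{GM09}
M.~Grohe and D.~Marx.
On tree width, bramble size, and expansion.
\emph{J.\ Combin.\ Theory Ser.\ B}, 99:218--228, 2009.

\bibitem{Lan23}
M.~Lanzinger.
Tractability beyond $\beta$-acyclicity for conjunctive queries with negation.
In \emph{Proc.\ PODS 2021}. arXiv:2007.08876.

\bibitem{OPS13}
S.~Ordyniak, D.~Paulusma, and S.~Szeider.
Satisfiability of acyclic and almost acyclic CNF formulas.
\emph{Theoret.\ Comput.\ Sci.}, 481:85--99, 2013.

\bibitem{Pie03}
K.~Pietrzak.
On the parameterized complexity of the fixed alphabet shortest common
supersequence and longest common subsequence problems.
\emph{J.\ Comput.\ System Sci.}, 67:757--771, 2003.

\bibitem{Sto76}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoret.\ Comput.\ Sci.}, 3:1--22, 1976.

\bibitem{Wra76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
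\emph{Theoret.\ Comput.\ Sci.}, 3:23--33, 1976.

\end{thebibliography}

\end{document}
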